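\documentclass[onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts,amsthm,booktabs}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ov}{\operatorname{ov}}

\begin{document}
\title{Sharp asymptotics and quadratic constructions for constant weighted $X$-codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(m,n,d,x)$ $X$-code compresses $n$ test response bits into $m$ bits and detects up to $d$ errors when $x$ of the bits are unknown. Let $M_w(m,d,x)$ be the largest $n$ for which such a code of constant weight $w$ exists.

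We prove three results for every fixed $d$. First, $M_w(m,d,x)=(1+o(1))M_w(m,1,x)$ when $x=2$ and $w\geq4$ is even, and also when $x\geq3$ and $w\geq x+2$. For example, $M_4(m,d,2)=(\frac16+o(1))m^2$. Second, for $x=2$ and odd $w\geq 3$, we have $M_w(m,d,2)=m^{w/2+\Theta(1/d)}$, with absolute constants in the exponent. For $w=3$ this raises the lower bound $\Omega(m^{9/7})$ of Kong, Wang and Ge above $m^{3/2}$, and it gives the upper bound $O(m^{7/4})$ for $d\geq6$. Third, for the smallest useful weight, $M_{x+1}(m,d,x)=\Theta(m^2)$ whenever $x\geq5$. The last construction uses Behrend's method but avoids its usual loss of a factor $m^{o(1)}$.
\end{abstract}

\section{Introduction}

A digital circuit is tested by comparing its responses with simulated ones. The responses are long, so they are compressed before the comparison. Some of the simulated bits cannot be predicted, and each such unknown value, called an $X$, spoils every compressed bit that depends on it. The $X$-compact technique \cite{MK2004} deals with this by using a binary $m\times n$ matrix in which no sum of between $1$ and $d$ columns is covered by $x$ other columns. The columns of such a matrix form an $(m,n,d,x)$ \emph{$X$-code}.

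The weight of a column is the fan-out of the corresponding input of the compactor, so small weights are preferred. Let $M_w(m,d,x)$ denote the maximum size of an $X$-code of length $m$ and constant weight $w$. Codewords of weight at most $x$ give no compression \cite{FC2010}, so we assume $w\geq x+1$.

For $d=1$, $X$-codes are cover-free families. Erd\H{o}s, Frankl and F\"uredi \cite{EFF1985} showed that $M_w(m,1,x)=\Theta(m^{\lceil w/x\rceil})$, and Frankl and F\"uredi \cite{FF1987} found the leading constant. For larger $d$, Tsunoda and Fujiwara proved that $M_3(m,d,2)$ is $\Omega(m^{6/5})$ \cite{TF2019} and, when $d\geq4$, $o(m^2)$ \cite{TF2018}. They also raised the problem of determining $M_{x+1}(m,d,x)$ \cite{TF2019}. Kong, Wang and Ge \cite{KWG} obtained the general bounds
\begin{equation}\label{old}
\Omega\big(m^{\lceil w/(x+d-1)\rceil}\big)\leq M_w(m,d,x)\leq O\big(m^{\lceil w/x\rceil}\big).
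\end{equation}
For two unknowns they proved that $M_4(m,3,2)=\Theta(m^2)$, $M_3(m,3,2)=m^{2-o(1)}$, $M_3(m,7,2)=\Omega(m^{3/2})$, and $M_3(m,d,2)=\Omega(m^{9/7})$ for all $d$.

Two neighbouring lines of work are relevant. The condition that no sum of exactly two codewords is covered defines cancellative hypergraphs. Liu, Shangguan and Zhang \cite{LSZa,LSZb} recently found sharp asymptotics for many union-free and cancellative problems, including two unknowns and even weight, by means of locally sparse induced packings. In the other direction, any $d$ columns of an $X$-code are linearly independent. Hence the theorem of Naor and Verstra\"ete \cite{NV2008} on sparse parity-check matrices bounds the exponent of $M_w(m,d,x)$ by $\frac w2+\frac{cw}{d}$, where $c\approx\frac43$ for large $d$.

For every fixed $d$, we prove the following.
\begin{itemize}
\item If $x=2$ and $w\geq4$ is even, or if $x\geq3$ and $w\geq x+2$, then
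\[M_w(m,d,x)=(1+o(1))M_w(m,1,x).\]
Thus detecting more errors does not even change the leading constant (Theorem \ref{sharp}).
\item If $w\geq3$ is odd and $d\geq2$, then
\[\Omega\Big(m^{\frac w2+\frac1{4\lfloor d/2\rfloor+2}}\Big)\leq M_w(m,d,2)\leq O\Big(m^{\frac w2+\frac1{2\lfloor (d+2)/4\rfloor}}\Big).\]
In particular, for $w=3$ the largest exponent valid for all $d$ is exactly $\frac32$ (Theorem \ref{odd}).
\item If $x\geq5$, then $M_{x+1}(m,d,x)=\Theta(m^2)$. Here the lower bound in (\ref{old}) is linear for $d\geq 2$ (Theorem \ref{quad}).
\end{itemize}

Section II fixes the notation and gives two lemmas. Sections III, IV and V prove the three results and can be read independently. Section VI summarises the bounds and lists the cases that we do not settle.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item We write $[n]=\{1,\ldots,n\}$, and $\binom Wt$ for the family of $t$-subsets of $W$. A codeword is identified with its support.
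\item The parameters $w,d,x$ are fixed and $m\to\infty$. Implied constants may depend on all fixed objects. We put $g=d+x$, and call a family \emph{small} if it has between $1$ and $g$ members.
\item For a list $\cS$ of sets, $V(\cS)$ is their union, and the degree of a point is the number of members containing it. For real $\tau$, put
\[\ov(\cS)=\sum_{A\in\cS}|A|-|V(\cS)|=\sum_{v\in V(\cS)}(\deg v-1),\qquad \Delta_\tau(\cS)=\ov(\cS)-\tau(|\cS|-1).\]
\item A family is \emph{linear} if any two members share at most one point. It is \emph{$w$-partite} if the ground set has $w$ parts, each meeting every member exactly once. A random partition shows that every family of $w$-sets has a $w$-partite subfamily of proportion at least $w!/w^w$.
\end{itemize}

Adding a set $B$ to $\cS$ changes $\Delta_\tau$ by $|B\cap V(\cS)|-\tau$. More generally, if $\cS$ is split into nonempty lists $\cS_1,\ldots,\cS_r$, then
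\begin{equation}\label{add}
\Delta_\tau(\cS)=\sum_{i=1}^r\Delta_\tau(\cS_i)+\Delta_\tau\big(V(\cS_1),\ldots,V(\cS_r)\big).
\end{equation}

\subsection{$X$-codes as set systems}

The definition in \cite{FC2010} can be stated as follows.

\begin{definition}
A \emph{violation} in $\cF\subseteq\binom{[m]}w$ consists of a subfamily $\cA$ with $1\leq|\cA|\leq d$ and distinct $B_1,\ldots,B_x\in\cF\setminus\cA$ whose union contains every point of odd degree in $\cA$. The family $\cF$ is an $(m,|\cF|,d,x)$ $X$-code if it has no violation.
\end{definition}

Given a violation, we always write $s=|\cA|$. We split the points of degree one in $\cA$ into disjoint sets $U_j\subseteq B_j$, and put $u_j=|U_j|$ and $u=\sum_ju_j$.

\begin{lemma}\label{count}
For a violation and $\tau>0$, the small family $\cS=\cA\cup\{B_j:u_j>\tau\}$ satisfies
\[2\Delta_\tau(\cS)\geq s(w-2\tau)-(x-2)\tau+\sum_{j=1}^x|u_j-\tau|.\]
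If $sw-u$ is odd, then $1$ may be added to the right-hand side.
\end{lemma}
\begin{proof}
A point of degree $k\geq2$ contributes at least $k/2$ to $\ov(\cA)$, so $\ov(\cA)\geq\lceil(sw-u)/2\rceil$. Adding the chosen sets $B_j$ increases $2\Delta_\tau$ by at least $2\sum_j\max(u_j-\tau,0)=\sum_j|u_j-\tau|+u-x\tau$. Summing these estimates gives both claims.
\end{proof}

\subsection{Conflict-free matchings in hypergraphs}

Section III uses the following special case of the theorems of Delcourt and Postle \cite{DP} and of Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL}.

\begin{lemma}\cite{DP,GJKKL}\label{matching}
Fix integers $k,g\geq2$ and reals $C,\beta,\varepsilon>0$, and let $D$ be sufficiently large. Let $\cH$ be a $k$-uniform $D$-regular hypergraph on at most $D^C$ vertices, any two of which lie in at most $D^{1-\beta}$ edges. Suppose that some matchings of sizes between $2$ and $g$ are declared to be \emph{conflicts}, and that
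\begin{enumerate}
\item each edge lies in at most $D^{1-\beta}$ conflicts of size $2$, and in at most $CD^{r-1}$ conflicts of each size $r\geq3$;
\item for $2\leq l<r$, any $l$ edges lie together in at most $D^{r-l-\beta}$ conflicts of size $r$.
\end{enumerate}
Then $\cH$ has a matching that contains no conflict and covers at least $(1-\varepsilon)|V(\cH)|$ vertices.
\end{lemma}

\section{Asymptotically optimal constant weighted $X$-codes}

In this section we write $w=x(t-1)+1+\delta$ with $0\leq\delta<x$, so that $t=\lceil w/x\rceil$. Let $\mu$ be the maximum size of a subfamily of $\binom{[w]}t$ without $\delta+1$ pairwise disjoint members. Frankl and F\"uredi \cite{FF1987} proved that $M_w(m,1,x)=(1+o(1))\binom mt/(\binom wt-\mu)$. This is also an upper bound for every $d$, and we show that it is attained.

\begin{theorem}\label{sharp}
Let $x\geq2$ and $w\geq x+2$, with $w$ even if $x=2$. For every fixed $d\geq1$,
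\[M_w(m,d,x)=(1+o(1))\frac{\binom mt}{\binom wt-\mu}.\]
In particular, $M_{2t}(m,d,2)=(1+o(1))\binom mt/\binom{2t-1}{t}$ for every $t\geq2$.
\end{theorem}

As in \cite{LSZb}, we pack copies of a fixed small code. The new difficulty is greatest for $x=2$. An optimal code has many pairs of codewords that share $t$ points, and the sum of such a pair again has weight $2t$. Two such sums may in turn share $t$ points, and so on. All sums arising in this way must stay uncovered. We control them one generation at a time, by repeated gluing.

\subsection{A sufficient condition}

Write $\Delta=\Delta_t$. A family is \emph{sparse} if all its small subfamilies have $\Delta\leq0$. A small subfamily with $\Delta=0$ is \emph{tight}. Thus a single set is tight, and two members of a sparse family share at most $t$ points. A sparse family $\cF$ of $w$-sets is \emph{good} if the following hold.
\begin{itemize}
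\item[(A)] No member contains $\delta+1$ pairwise disjoint $t$-sets, each of which lies in some other member.
\item[(B)] If $\cS$ and $\cS\cup\{B\}$ are tight, where $B\notin\cS$, then the $t$-set $B\cap V(\cS)$ lies in one member of $\cS$.
\end{itemize}

\begin{lemma}\label{criterion}
Let $w,x$ be as in Theorem \ref{sharp}, and let $\cF$ be good. If $\delta=0$, assume also that every tight subfamily is a single set. Then $\cF$ has no violation.
\end{lemma}
\begin{proof}
If a member were covered by at most $x$ others, it would split into at most $x$ pieces of size at most $t$, each inside another member. At least $\delta+1$ pieces would have size $t$, contrary to (A). So no member is covered in this way, and a violation has $s\geq2$.

We have $w-2t=(x-2)(t-1)+\delta-1\geq0$, and Lemma \ref{count} gives
\[2\Delta(\cS)\geq(s-2)(w-2t)+\big[(x-2)(t-2)+2\delta-2\big]+\sum_j|u_j-t|.\]
If $\delta=0$, the hypotheses give $x,t\geq3$. Then the integer $\Delta(\cS)$ is at least $-\frac12$, so $\cS$ is tight, a contradiction.

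If $\delta\geq1$, the three terms on the right are nonnegative, so they all vanish. Hence every $u_j$ equals $t$, the family $\cS=\cA$ is tight, and either $s=2$ or $w=2t$. Sparseness gives $B_j\cap V(\cA)=U_j$, so by (B) each $U_j$ lies in a member of $\cA$.

If $\cA=\{A,A'\}$, exactly half of the sets $U_j$ lie in $A$. Then $A$ is covered by $A'$ and $x/2$ of the sets $B_j$, which is impossible. If $w=2t$, take $A\in\cA$ containing $U_1$ and put $T=A\cap V(\cA\setminus\{A\})$. Then $T\subseteq A\setminus U_1$ and $|T|=t-\Delta(\cA\setminus\{A\})\geq t$. Hence $T=A\setminus U_1$ and $\cA\setminus\{A\}$ is tight. By (B), $T$ lies in another member $A'$. Thus $A\subseteq A'\cup B_1$, which is again impossible.
\end{proof}

\subsection{Construction of gadgets}

For a finite set $W$, a \emph{block} is a subset of $W\times[q]$ that projects bijectively onto $W$. For $\cN\subseteq\binom Wt$, an \emph{$\cN$-set} is a $t$-subset of $W\times[q]$ whose projection belongs to $\cN$.

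\begin{lemma}\label{glue}
Let $|W|>t$, $\cN\subseteq\binom Wt$ and $\eta>0$. For large $q$ there is a nonempty sparse family $\cP$ of blocks such that
\begin{enumerate}
\item in a tight subfamily with at least two blocks, every block shares an $\cN$-set with another block of the subfamily;
\item at most $\eta|\cP|$ different $\cN$-sets lie in blocks of $\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a family of $e$ blocks, let $\nu$ be $e|\cN|$ minus the number of different $\cN$-sets in these blocks. We claim that a small sparse family has $\nu\leq e-1$. It suffices to show that the incidence graph between its blocks and their $t$-subsets is a forest. If there were a cycle, we could add its blocks in cyclic order. Each block after the first would meet the earlier ones in at least $t$ points, and the last in at least $t+1$ points. This would give $\Delta>0$.

Put $\beta=1/(2g(|\cN|+1))$ and $\alpha=(1-1/g)\beta$. Declare each $\cN$-set \emph{open} independently with probability $q^{-\beta}$. Then select each block all of whose $\cN$-sets are open, independently with probability $q^{t-|W|-\alpha+\beta|\cN|}<1$. The expected number of selected blocks is $q^{t-\alpha}$, while that of open sets is $o(q^{t-\alpha})$.

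The expected number of families of $e$ selected blocks with given values of $\Delta$ and $\nu$ is
\[O\big(q^{t-\Delta-e\alpha+\beta\nu}\big).\]
For small families with $\Delta\geq1$ this is $o(q^{t-\alpha})$, since $\beta\nu\leq\frac12$. A sparse tight family that fails 1) has $\nu\leq e-2$, by the claim applied to its other $e-1$ blocks. As $(e-2)\beta<(e-1)\alpha$, these families also number $o(q^{t-\alpha})$ in expectation.

So in some outcome the number of selected blocks exceeds the number of families of these two kinds plus $1/\e\relax{}ta$ times the number of open sets. Delete one block from each such family.
\end{proof}

Fix $\eta>0$. A \emph{gadget of depth $h$} is a nonempty good family $\cG\subseteq\binom Ww$, together with a family $\cJ\subseteq\binom Wt$, such that
\begin{equation}\label{gadget}
|\cJ|\leq\Big(\binom wt-\mu+h\eta\Big)|\cG|,\qquad \binom{V(\cS)}t\subseteq\cJ\ \text{ for all tight }\cS\subseteq\cG\text{ with }|\cS|\leq h.
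\end{equation}

\begin{itemize}
\item Construction I: Apply Lemma \ref{glue} to $W=[w]$ and a family $\cN$ of size $\mu$ without $\delta+1$ pairwise disjoint members. Let $\cG_1$ be the resulting family of blocks, and $\cJ_1$ the family of their $t$-subsets. Given $(\cG_h,\cJ_h)$ on a ground set $W_h$, apply Lemma \ref{glue} to $W_h$ and $\cN=\binom{W_h}t\setminus\cJ_h$. Lift $\cG_h$ to every block by the projection. Let $\cG_{h+1}$ be the union of these copies, and let $\cJ_{h+1}$ consist of all $t$-subsets of blocks.
\end{itemize}

\begin{lemma}\label{depth}
For every $h\geq1$, the pair $(\cG_h,\cJ_h)$ is a gadget of depth $h$.
\end{lemma}
\begin{proof}
For $h=1$, (A) and (B) follow from property 1) of Lemma \ref{glue}, and (\ref{gadget}) follows from property 2).

Assume the claim for $h$, and let $\cP$ be the family of blocks used in the next step. Two blocks share at most $t<w$ points, so $|\cG_{h+1}|=|\cP||\cG_h|$. Also $|\cJ_{h+1}|\leq|\cP|(|\cJ_h|+\eta)$. This gives the inequality in (\ref{gadget}).

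Split a small family $\cS\subseteq\cG_{h+1}$ into its nonempty parts $\cS_1,\ldots,\cS_r$ in the blocks $C_1,\ldots,C_r$. Enlarging sets cannot decrease $\ov$, so by (\ref{add}),
\[\Delta(\cS)\leq\sum_i\Delta(\cS_i)+\Delta(C_1,\ldots,C_r)\leq0.\]
Hence $\cG_{h+1}$ is sparse.

Suppose that $\cS$ is tight. Then every $\cS_i$ is tight, and so is $\{C_1,\ldots,C_r\}$. Moreover, enlarging the sets $V(\cS_i)$ to the blocks $C_i$ does not change $\ov$, so every point of $C_i$ that lies in another $C_j$ belongs to $V(\cS_i)$. If $r\geq2$, then each $V(\cS_i)$ contains an $\cN$-set by Lemma \ref{glue}, and so $|\cS_i|>h$ by (\ref{gadget}). Thus a tight family either lies in one block, or has more than $h$ members in each of its parts.

In particular, tight families with at most $h+1$ members lie in one block. This gives the inclusion in (\ref{gadget}) and, applied to pairs, property (A).

Finally, let $\cS$ and $\cS\cup\{B\}$ be tight. The part of $\cS\cup\{B\}$ containing $B$ has at least two members, so it equals $\cS_i\cup\{B\}$ for some $i$. Both $\cS_i$ and $\cS_i\cup\{B\}$ are tight, so $B\cap V(\cS_i)=B\cap V(\cS)$. Now (B) follows from the same property of $\cG_h$.
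\end{proof}

\subsection{Packing the gadgets}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take a gadget $(\cG,\cJ)$ of depth $g$. If $\delta\geq1$, use Lemma \ref{depth}. If $\delta=0$, then $\mu=0$, and we use a single $w$-set with all its $t$-subsets. Put $K=|V(\cJ)|$.

Let $\cH$ have vertex set $\binom{[m]}t$, and let its edges be the copies of $\cJ$ on $[m]$. It is regular of degree $D=\Theta(m^{K-t})$, and two vertices lie in $O(D/m)$ edges. For each copy of $\cJ$ fix a corresponding copy of $\cG$.

Call a matching of $r\geq2$ copies \emph{bad} if there are nonempty subfamilies $\cS_1,\ldots,\cS_r$, one from each copy of $\cG$, whose union is small and has $\Delta\geq0$. The conflicts are the minimal bad matchings.

We count the conflicts of size $r$ whose first $l$ copies are given. Let $b_i$ be the number of points of $V(\cS_i)$ that lie in an earlier $V(\cS_j)$. By (\ref{add}),
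\begin{equation}\label{conflict}
\sum_{i>l}(b_i-t)\geq-\Delta(\cS_1\cup\cdots\cup\cS_l)-\sum_{i>l}\Delta(\cS_i).
\end{equation}
Given $b_i$ and the earlier copies, there are $O(Dm^{t-b_i})$ choices for the $i$th copy. For $l=1$, the right side of (\ref{conflict}) is nonnegative, so there are $O(D^{r-1})$ conflicts. For $2\leq l<r$, it is at least $1$ by minimality, so there are $O(D^{r-l}/m)$ conflicts.

For $r=2$ we must have $b_2>t$. Otherwise $\cS_1$ and $\cS_2$ would be tight with $t$ common points, and by (\ref{gadget}) this $t$-set would belong to both copies of $\cJ$. So each edge lies in $O(D/m)$ conflicts of size $2$.

Lemma \ref{matching} now gives a matching of $(1-o(1))\binom mt/|\cJ|$ copies with no bad submatching. Let $\cF$ be the union of their copies of $\cG$, which are disjoint by (\ref{gadget}). Every small subfamily of $\cF$ with $\Delta\geq0$ lies in one copy. Hence $\cF$ is good, and if $\delta=0$ its tight subfamilies are single sets. By Lemma \ref{criterion}, $\cF$ is an $X$-code, and
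\[|\cF|\geq(1-o(1))\frac{\binom mt}{\binom wt-\mu+g\eta}.\]
Let $\eta\to0$. For $x=2$ and $w=2t$ we have $\delta=1$ and $\mu=\frac12\binom{2t}t$, which gives the last assertion.
\end{proof}

\section{Bounds for $X$-codes of odd weight with $x=2$}

For odd weight, the exponent does depend on $d$.

\begin{theorem}\label{odd}
Let $w\geq3$ be odd and $d\geq2$. Put $h=\lfloor d/2\rfloor$ and $k=\lfloor(d+2)/4\rfloor$. Then
\[\Omega\big(m^{\frac w2+\frac1{4h+2}}\big)\leq M_w(m,d,2)\leq O\big(m^{\frac w2+\frac1{2k}}\big).\]
\end{theorem}

The lower bound combines Lemma \ref{count} with the deletion method of Brown, Erd\H{o}s and S\'os \cite{BES}. The upper bound turns pairs of codewords into edges of a graph, an idea of Naor and Verstra\"ete \cite{NV2008}. We gain because two walks need only end with one common point.

\begin{proof}[Proof of Theorem \ref{odd}]
Write $w=2t-1$.

\textbf{Lower bound.} Put $\varepsilon=1/(4h+2)$ and $\tau=w/2+\varepsilon$. Select each $w$-subset of $[m]$ independently with probability $cm^{\tau-w}$. The expected number of selected sets is $\Theta(cm^\tau)$. For $2\leq e\leq g$, the expected number of families of $e$ selected sets with $\Delta_\tau\geq0$ is $O(c^em^\tau)$. Take $c>0$ small and delete one set from each such family. In some outcome, $\Omega(m^\tau)$ sets remain.

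Any two of them share at most $t-1$ points, so a violation has $s\geq2$. Lemma \ref{count} gives
\[2\Delta_\tau(\cS)\geq-2\varepsilon s+|u_1-\tau|+|u_2-\tau|.\]
Here $|u_j-\tau|=\frac12-\varepsilon$ if $u_j=t$, and $|u_j-\tau|\geq\frac12+\varepsilon$ otherwise. So the right side is nonnegative unless $s=2h+1$ and $u_1=u_2=t$. In that case it equals $-2\varepsilon$, but $sw-u$ is odd and we may add $1$. Thus $\Delta_\tau(\cS)\geq0$ in all cases, a contradiction.

\textbf{Upper bound.} From an $X$-code, discard the at most $\binom m{t-1}$ codewords having a $(t-1)$-subset that lies in no other codeword. Any two remaining codewords $A,B$ satisfy $|A\cap B|\leq t-1$. Indeed, otherwise $A\setminus B$ would lie in a third codeword, and $A$ would be covered.

Pass to a $w$-partite subfamily of size $n$. It suffices to bound $n$. Divide the parts into groups of sizes $t-1$, $t-1$ and $1$, and write each codeword accordingly as $(\rho,\beta,\alpha)$.

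Define a graph on the at most $m^t$ pairs $(\beta,\alpha)$. For any two codewords $(\rho,\beta,\alpha)\neq(\rho,\beta',\alpha')$, join $(\beta,\alpha')$ to $(\beta',\alpha)$ by an edge labelled with these codewords. Modulo $2$, the sum of the two labels equals the sum of the two endpoints. Since $t$ points determine a codeword, the graph is simple. Also, a given codeword labels at most one edge at a given vertex $(\beta,\alpha')$, because it determines $\rho$, and then $\rho\cup\beta$ and $\rho\cup\alpha'$ determine both labels.

By convexity, the graph has at least $\frac n2(n/m^{t-1}-1)$ edges. If $n\geq Cm^{w/2+1/(2k)}$ with $C$ large, it therefore has a subgraph of minimum degree $D>2k$ with $(D-2k)^k>(2k)!\,m$.

From a fixed vertex of this subgraph there are at least $(D-2k)^k$ walks of length $k$ whose $2k$ labels are distinct. Each set of labels comes from at most $(2k)!$ walks. So two walks with different label sets $\cL_1,\cL_2$ end at vertices $(\beta_1,\alpha)$ and $(\beta_2,\alpha)$ with the same $\alpha$. The codewords of $\cL_1\triangle\cL_2$ sum to $\beta_1\triangle\beta_2$, which has at most $w-1$ points. One or two codewords have a sum of weight at least $w$, so $|\cL_1\triangle\cL_2|\geq3$.

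Choose $B_i\in\cL_i$ containing $\beta_i$, and put $\cA=(\cL_1\triangle\cL_2)\setminus\{B_1,B_2\}$. Then $1\leq|\cA|\leq4k-2\leq d$, and the sum of $\cA$ is covered by $B_1\cup B_2$. If $B_1=B_2$, replace $B_2$ by any unused codeword. We obtain a violation, a contradiction.
\end{proof}

\begin{remark}\label{smalld}
For very small $d$, known constructions give better lower bounds. Alon and Shapira \cite{AS2006} constructed $m^{t-o(1)}$ sets of size $w=2t-1$ on $m$ points, any three of which span more than $2w$ points. In a $w$-partite subfamily, any three members have distinct points in some part. This rules out violations with $s\leq3$, so $M_{2t-1}(m,3,2)=m^{t-o(1)}$.

Likewise, M\'oricz and Nagy \cite{MN} constructed linear $3$-partite triple systems of size $\Omega(m^{1.69})$ with no triangle and no five triples on nine points. Every sum of between one and seven of their triples has weight at least $3$. A violation with $s\leq5$ would give such a sum of weight at most $2$, after suitable $B_j$ are added to $\cA$. Hence $M_3(m,5,2)=\Omega(m^{1.69})$.
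\end{remark}

\section{Construction of $X$-codes of constant weight $x+1$}

\begin{theorem}\label{quad}
For all fixed $x\geq5$ and $d\geq1$, we have $M_{x+1}(m,d,x)=\Theta(m^2)$.
\end{theorem}

In this section $w=x+1\geq6$. We use $w$-partite families, and write $A(j)$ for the point of $A$ in part $j$. A \emph{pattern} is a pair $(i,\sigma)$, where $i\in[w]$ and $\sigma$ is a permutation of $[w]\setminus\{i\}$ without fixed points. A \emph{fan} with this pattern consists of words $A$, $A'$ and $B_j$ $(j\neq i)$ such that
\[A(i)=A'(i),\qquad B_j(j)=A(j),\qquad B_j(\sigma j)=A'(\sigma j).\]

A linear $w$-partite family has no violation with $s=1$. Every violation with $s=2$ is a fan, because $|A\triangle A'|\geq2x$ and each covering set meets each of $A,A'$ at most once. A random family of quadratic size has order $m^3$ fans, so these have to be excluded by design. Violations with $s\geq3$ will be removed by deletion, using the next lemma.

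\subsection{Violations with at least three errors}

Put $\chi(b)=6-b-\min(2b,5)$. This function is decreasing, takes the values $6,3,0$ at $b=0,1,2$, and equals $1-b$ for $b\geq3$. For a sequence of words $E_1,\ldots,E_e$, let $b_a=|E_a\cap(E_1\cup\cdots\cup E_{a-1})|$. The \emph{cost} of the sequence is $\sum_{a\geq2}\chi(b_a)$.

\begin{lemma}\label{order}
In a linear family, every violation with $s\geq3$ contains a sequence of distinct words of negative cost.
\end{lemma}
\begin{proof}
Let $\nu_A$ be the number of points of $A\in\cA$ that lie in other members of $\cA$. Linearity gives $1\leq\nu_A\leq s-1$, and $u=\sum_A(w-\nu_A)$. For each of these $\nu_A$ points, choose another member through it; the chosen members are distinct.

Order $\cA$ at random. The number of chosen members preceding $A$ is uniform on $\{0,\ldots,\nu_A\}$. After $\cA$, append the sets $B_j$ with $u_j\geq3$, and let $y$ be their number. They contribute at most $\sum_{u_j\geq3}(1-u_j)\leq2x-u-y$ to the cost. Subtracting $\chi(0)=6$ for the first word, we see that the expected cost is at most
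\[2w-8-y-\sum_{A\in\cA}\varphi(\nu_A),\qquad\text{where }\ \varphi(\nu)=w-\nu-\frac1{\nu+1}\sum_{b=0}^{\nu}\chi(b).\]
We have $\varphi(1)=w-\frac{11}2$, and $\varphi(\nu)=w-1-\frac\nu2-\frac9{\nu+1}$ for $\nu\geq2$. By concavity, $\varphi\geq w-5$ on $[2,5]$ and $\varphi\geq\frac w2-\frac{16}7$ on $[2,w]$. In particular $\varphi>0$. It remains to show that $y+\sum_A\varphi(\nu_A)>2w-8$.

\textbf{Case 1: $3\leq s\leq6$.} Suppose that $a$ members have $\nu_A=1$. Then $u\geq ax+(s-a)(x-s+2)$, that is, $u-2x\geq(s-2)(x-s+a)$. Since every $u_j\leq s$, we get $y\geq x-s+a$. Hence
\[y+\sum_A\varphi(\nu_A)\geq x+s(w-6)+\frac a2\geq4w-19>2w-8.\]

\textbf{Case 2: $s\geq7$.} Take seven members, and suppose that $a$ of them have $\nu_A=1$. Since $\varphi(1)\geq\frac w2-\frac52$, these seven contribute at least $\frac{7w}2-16-\frac{3a}{14}\geq2w-7-\frac{3a}{14}$. This suffices if $a\leq4$. If $a\geq5$, then $u>2x$, so $y\geq1$, which again suffices.
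\end{proof}

\subsection{The construction}

Behrend's method \cite{B1946} would colour the words by their inner products and keep one colour class. We instead keep all the classes, and attach short labels that prevent fans between them. One label is modelled on the uniquely intersecting sets of communication complexity \cite{R1992}. Another uses nearly orthogonal shifts and inner products taken modulo an integer, as in the induced matchings of Fischer et al.\ \cite{FLNRRS}.

Let $\Lambda=\mathbb Z[\sqrt{-1}]$ and $\langle a,b\rangle=\sum_na_n\overline{b_n}$. We represent residues modulo an integer $p$ by elements whose real and imaginary parts lie in $[0,p)$. We first make three choices that depend only on $w$.

First, fix distinct $\lambda_1,\ldots,\lambda_w\in\Lambda$ such that
\begin{equation}\label{generic}
\det\big(1,\ \lambda_{j_a},\ \overline{\lambda_{l_a}},\ \lambda_{j_a}\overline{\lambda_{l_a}}\big)_{1\leq a\leq4}\neq0
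\end{equation}
whenever $j_1,\ldots,j_4$ are distinct and $l_1,\ldots,l_4$ are distinct. To see that this is possible, regard the $\lambda_j$ and $\overline{\lambda_j}$ as independent variables. Each determinant is a nonzero polynomial, since substituting $\lambda_{j_a}^2$ for $\overline{\lambda_{l_a}}$ gives a Vandermonde determinant. It is therefore a nonzero polynomial in the real and imaginary parts, and some integer point avoids the zeros of all these polynomials.

Second, for a quadratic polynomial $h=h_0+h_1z+h_2z^2$, put
\[h[z_1,z_2]=h_0+\tfrac12h_1(z_1+z_2)+h_2z_1z_2=h(z_1)+\tfrac12(z_2-z_1)\dot h(z_1),\]
where the dot denotes the derivative. For each pattern $(i,\sigma)$ and all $j,l\neq i$, there is thus a linear form $\xi_{jl}$ over $\mathbb Q(\sqrt{-1})$ such that
\begin{equation}\label{xi}
\xi_{jl}\big(R(\lambda_j),\dot R(\lambda_j)\big)=h[\lambda_j,\lambda_l]\qquad\text{whenever }R=(z-\lambda_i)^2h.
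\end{equation}
We apply these forms to vectors coordinatewise, and omit the pattern from the notation.

Third, by (\ref{generic}), there is a positive integer $\kappa$ and, for each pattern, there are $\kappa_j\in\Lambda$ such that
\begin{equation}\label{kappa}
\sum_{j\neq i}\kappa_j(\lambda_j-\lambda_i)\overline{(\lambda_{\sigma j}-\lambda_i)}\,\big(1,\lambda_j,\overline{\lambda_{\sigma j}},\lambda_j\overline{\lambda_{\sigma j}}\big)=(0,0,0,\kappa).
\end{equation}
By scaling, we may assume that $\kappa$ is divisible by the square of a common integer denominator of all the $\xi_{jl}$.

Now let $C_1$ be a large integer constant, and let $k\to\infty$. Take a prime $p\in[k^{C_1},2k^{C_1}]$, and put $G=(\Lambda/p\Lambda)^k$ and $q=|G|$. Choose $6C_1+4$ distinct primes in $[k^{1/3},2k^{1/3}]$. A \emph{test} consists of one of these primes $Q$, a pattern $(i,\sigma)$, and indices $j,l\neq i$ with $\{j,\sigma j\}\neq\{l,\sigma l\}$. The number $T$ of tests does not depend on $k$. Finally, let $r$ be a positive integer.

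\begin{itemize}
\item Construction II: We generate a random word $E$. Its point $E(j)$ consists of four labels, chosen in the following order with fresh randomness.
\begin{enumerate}
\item Choose a uniformly random polynomial $P$ of degree at most $4$ with coefficients in $G$, and regard it as a polynomial over $\Lambda^k$. Write $(P(\lambda_j),\dot P(\lambda_j))=y_j+p\,o_j$, where $y_j$ is reduced modulo $p$. The first label is $y_j\in G^2$. For each pattern, put
\[\gamma_{jl}(E)=\kappa\big\langle\xi_{jl}(y_j),\,\xi_{\sigma j,\sigma l}(y_{\sigma j})\big\rangle\in\Lambda.\]

\item For each test, put $Z=\Lambda/Q\Lambda$ and choose a uniformly random partition $Z\setminus\{0\}=Y\sqcup Y'$. Write the set $\gamma_{jl}(E)+(Y\cup\{0\})$ on the positions $\{j,\sigma j\}$, and write $\gamma_{lj}(E)+(Y'\cup\{0\})$ on $\{l,\sigma l\}$. To \emph{write} a set on two positions means to give each of the $w$ positions a new vector in $\mathbb F_2^Z$, uniformly at random subject to the vectors at those two positions summing to the indicator of the set. The second label of a position is the list of all its vectors.

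\item The \emph{colour} $c$ of $E$ records all the $o_j$, the matrix of inner products in $\Lambda$ of the $2w$ vectors forming $y_1,\ldots,y_w$, and all $w$ second labels. For large $k$ there are at most $2^{C_0k}$ colours, where the integer $C_0$ depends only on $w$. Indeed, the $o_j$ have bounded entries, and the other data take $O(k^{2/3})$ bits.

Put $\ell=6C_0k$. By the Gilbert--Varshamov bound, we can fix vectors $\mathbf e_c\in\{\pm1\}^\ell$, one for each colour, at pairwise Hamming distance at least $\ell/4$. Fix a prime $N\in(4\kappa\ell,8\kappa\ell]$. Choose $\mathbf a,\mathbf b\in(\Lambda/N\Lambda)^\ell$ uniformly at random. The third label is $v_j=\mathbf a+\lambda_j\mathbf b+\lambda_j^2\mathbf e_c$.

\item The fourth labels are independent and uniform in $[r]$.
\end{enumerate}
\end{itemize}

Let $\omega$ be the product of the alphabet sizes of the second and third labels. Each part then has $m_0=q^2\omega r$ points. We have $\log q=(2C_1+o(1))k\log k$ and $\log\omega=(12C_0+o(1))k\log k$. We fix $C_1$ so large that, for large $k$,
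\begin{equation}\label{omega}
\omega\leq q^{\eta},\qquad\text{where }\eta=\frac1{8wg}.
\end{equation}

\begin{lemma}\label{prob}
For large $k$, the random word contains $b$ given points with probability at most $q^{-\min(2b,5)}r^{-b}$. It contains two given points with probability at most $2^Tm_0^{-2}$.
\end{lemma}
\begin{proof}
The differences $\lambda_j-\lambda_l$ are invertible modulo $p$ and modulo $N$. By Hermite interpolation, any two first labels are independent and uniform, and any three determine $P$. Together with the fourth labels, this proves the first claim.

Now fix two positions and condition on $P$. In each test, at most one of the two sets is written on exactly these positions. That set is uniform among half of the subsets of $Z$. A set written on any other pair leaves independent uniform vectors at our two positions. So each value of the two second labels has at most $2^T$ times its probability under the uniform distribution. Given all earlier labels, the two third labels are independent and uniform, and so are the two fourth labels.
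\end{proof}

\subsection{Excluding fans}

Fix an integer $L$ that exceeds $64\sum_j|\kappa_j|$ for every pattern, and divide $[0,N)$ into $L$ equal intervals. The \emph{type} of a word records the intervals containing the real and imaginary parts of each residue $\langle v_j,v_l\rangle$ modulo $N$. There are at most $L^{2w^2}$ types, which is a constant.

\begin{lemma}\label{fan}
If outcomes of Construction II of one type form a fan, then $A$ and $A'$ have the same polynomial $P$.
\end{lemma}
\begin{proof}
Let $(i,\sigma)$ be the pattern of the fan.

\textbf{Step 1: $A$ and $A'$ have the same colour.} Let their colours be $c,c'$ and their third labels be $v_j,v_j'$, so that $v_i=v_i'$. We have $v_j-v_i=(\lambda_j-\lambda_i)(\mathbf b+\lambda_i\mathbf e_c+\lambda_j\mathbf e_c)$, and similarly for $A'$. Hence (\ref{kappa}) gives, modulo $N$,
\begin{align*}
\kappa\langle\mathbf e_c,\mathbf e_{c'}-\mathbf e_c\rangle&\equiv\sum_{j\neq i}\kappa_j\langle v_j-v_i,\,v'_{\sigma j}-v_{\sigma j}\rangle\\
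&\equiv\sum_{j\neq i}\kappa_j\Big[\big(\langle v_j,v'_{\sigma j}\rangle-\langle v_j,v_{\sigma j}\rangle\big)-\big(\langle v'_i,v'_{\sigma j}\rangle-\langle v_i,v_{\sigma j}\rangle\big)\Big].
\end{align*}
The first difference compares corresponding inner products of $B_j$ and $A$, and the second compares those of $A'$ and $A$. The types agree, so each difference has a representative of modulus at most $2N/L$. The whole sum therefore has a representative of modulus less than $N/16$. If $c\neq c'$, the left side is an integer whose absolute value lies in $[\kappa\ell/2,2\kappa\ell]\subseteq[N/16,N/2)$. This is impossible, so $c=c'$.

\textbf{Step 2: a symmetric identity.} Let $R=P_{A'}-P_A$, a polynomial over $\Lambda^k$. The $o_j$ agree for the two words, so $y_j(A')-y_j(A)=(R(\lambda_j),\dot R(\lambda_j))$ for all $j$. Taking $j=i$ shows that $R=(z-\lambda_i)^2h$, where $h=h_0+h_1z+h_2z^2$ has vector coefficients.

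By a \emph{combination} we mean a fixed complex linear combination $F(E)$ of the $2w$ vectors in the first labels of a word $E$. Since the colours agree, $\langle F(A),F^*(A)\rangle=\langle F(A'),F^*(A')\rangle$ for any combinations $F,F^*$. By interpolation, there are combinations $H_0,H_1,H_2$ with $H_a(A')-H_a(A)=h_a$. Taking $F^*=H_a$, we obtain
\begin{equation}\label{orth}
F(A)=F(A')\quad\Longrightarrow\quad\langle F(A),h_a\rangle=0\quad(a=0,1,2).
\end{equation}

Put $H=H_0(A)+H_1(A)z+H_2(A)z^2$ and $\Gamma(z_1,z_2;z_3,z_4)=\langle H[z_1,z_2],h[z_3,z_4]\rangle$. By (\ref{xi}), the combination $\xi_{jl}(y_j)-H_0-\frac12(\lambda_j+\lambda_l)H_1-\lambda_j\lambda_lH_2$ has the same value at $A$ and $A'$. Using the definition of a fan, then (\ref{xi}) and (\ref{orth}), we get
\begin{equation}\label{common}
\gamma_{jl}(B_j)-\gamma_{jl}(A)=\kappa\big\langle\xi_{jl}(y_j(A)),\,h[\lambda_{\sigma j},\lambda_{\sigma l}]\big\rangle=\kappa\,\Gamma(\lambda_j,\lambda_l;\lambda_{\sigma j},\lambda_{\sigma l}).
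\end{equation}
Call this element $\theta_{jl}\in\Lambda$. The right side shows that $\theta_{jl}=\theta_{lj}$.

\textbf{Step 3: $\theta_{jl}=0$ whenever $\{j,\sigma j\}\neq\{l,\sigma l\}$.} Consider a test with this pattern and these indices, and let $Y,Y'$ be the partition chosen for $A$. By Step 1, $A$ and $A'$ have the same second labels. So $B_j$ and $A$ have the same set written on $\{j,\sigma j\}$. This set contains $\gamma_{jl}(B_j)$, whence $\theta_{jl}\in Y\cup\{0\}$ modulo $Q$. In the same way, $B_l$ gives $\theta_{lj}\in Y'\cup\{0\}$ modulo $Q$. Therefore $Q$ divides $\theta_{jl}$. The product of the primes $Q$ is at least $k^{2C_1+4/3}$, whereas $|\theta_{jl}|=O(kp^2)=O(k^{2C_1+1})$. So $\theta_{jl}=0$.

\textbf{Step 4: $h=0$.} There is a set $I\subseteq[w]\setminus\{i\}$ of three indices such that, for each $j\in I$, Step 3 applies to at least four values of $l$. If $x\geq6$, any three indices will do. If $x=5$, take three indices from a cycle of $\sigma$ of length at least $3$.

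For $j\in I$, the function $\Gamma(\lambda_j,z;\lambda_{\sigma j},z')$ is a linear combination of $1,z,\overline{z'},z\overline{z'}$. By (\ref{common}), Step 3 and (\ref{generic}), it vanishes identically. Any two pairs $\{a,b\},\{a',b'\}\subseteq I$ intersect, so $\Gamma(\lambda_a,\lambda_b;\lambda_{\sigma a'},\lambda_{\sigma b'})=0$ for all such pairs. The three vectors $(1,\lambda_a+\lambda_b,\lambda_a\lambda_b)$ with $\{a,b\}\subseteq I$ are linearly independent, and the same holds for $\sigma(I)$. Hence $\Gamma=0$, and in particular $\langle H_a(A),h_a\rangle=0$ for $a=0,1,2$.

Finally, $\|H_a(A)+h_a\|^2=\|H_a(A')\|^2=\|H_a(A)\|^2$. So every $h_a$ is zero, and $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
The upper bound is in (\ref{old}). For large $m$, choose the least $k$ (among those large enough for the construction) with $wq^{3-2\eta}\geq m$, and put $r=\lfloor m/(wq^2\omega)\rfloor$. Then $m=q^{3-2\eta-o(1)}$, and (\ref{omega}) gives
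\[q^{1-4\eta}\leq r\leq q/\omega^2,\qquad \frac m{2w}\leq m_0\leq\min\Big(\frac mw,\,q^3\Big).\]
Take $n=\lfloor\varepsilon m_0^2\rfloor$ independent random words, where $\varepsilon>0$ is a small constant.

By Lemma \ref{prob}, two of them share at least two points with probability $O(m_0^{-2})$. They have the same polynomial and share a point with probability at most $wq^{-5}r^{-1}\leq wm_0^{-2}$. So the expected number of pairs of these two kinds is $O(\varepsilon n)$.

Next, fix $e\leq g$ and numbers $b_2,\ldots,b_e\leq w$ with $\sum_a\chi(b_a)\leq-1$. Since $n\leq q^6$, Lemma \ref{prob} bounds the expected number of sequences of $e$ of the sampled words having these numbers by
\[O\Big(n\prod_{a=2}^eq^{6-\min(2b_a,5)}r^{-b_a}\Big)=O\big(nq^{-1}(q/r)^{wg}\big)=O(nq^{-1/2}).\]

Delete one word from each of the pairs and sequences just counted. If $\varepsilon$ is small, then in some outcome at least $n/2$ words remain. Keep those of the most frequent type. They form a linear $w$-partite family of size $\Omega(m^2)$ on at most $m$ points.

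Violations with $s=1$ are excluded by linearity, and those with $s\geq3$ by Lemma \ref{order}. A violation with $s=2$ is a fan. By Lemma \ref{fan}, it contains two intersecting words with the same polynomial, and one of these has been deleted. So the family is an $X$-code.
\end{proof}

\section{Concluding Remarks and Further Research}

Table \ref{table1} collects our bounds.

\begin{table}[h]
\caption{Bounds on $M_w(m,d,x)$ for fixed $d\geq2$, where $t=\lceil w/x\rceil$}\label{table1}
\centering
\begin{tabular}{lcc}
\toprule
Parameters & Lower bound & Upper bound\\
\midrule
$x=2$, $w\geq4$ even & $(1-o(1))\binom mt/\binom{w-1}t$ & $(1+o(1))\binom mt/\binom{w-1}t$ \cite{FF1987}\\[3pt]
$x=2$, $w\geq3$ odd & $\Omega(m^{w/2+1/(4\lfloor d/2\rfloor+2)})$ & $O(m^{w/2+1/(2\lfloor(d+2)/4\rfloor)})$\\[3pt]
$x\geq3$, $w\geq x+2$ & $(1-o(1))\binom mt/(\binom wt-\mu)$ & $(1+o(1))\binom mt/(\binom wt-\mu)$ \cite{FF1987}\\[3pt]
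$x\geq5$, $w=x+1$ & $\Omega(m^2)$ & $O(m^2)$ \cite{EFF1985}\\
\bottomrule
\end{tabular}
\end{table}

For $w>x\geq2$, they determine the order of magnitude of $M_w(m,d,x)$ for every $d$, with two exceptions.

The first exception is $x=2$ with $w$ odd. Here the coefficient of $1/d$ in the exponent lies asymptotically between $\frac12$ and $2$, and we do not know its value. The exponent is $\lceil w/2\rceil$ for $d\leq3$ by Remark \ref{smalld}, and it is smaller for $d\geq6$. We do not know whether it is already smaller for $d=4$ or $d=5$.

The second exception is $(w,x)\in\{(4,3),(5,4)\}$. In these cases a fan has too few members for the proof of Lemma \ref{fan}. It would also be interesting to determine the leading constant in Theorem \ref{quad}, since the one given by Construction II is extremely small.

\begin{thebibliography}{99}
\bibitem{AS2006} N. Alon and A. Shapira, ``On an extremal hypergraph problem of Brown, Erd\H{o}s and S\'os,'' \emph{Combinatorica}, vol. 26, pp. 627--645, 2006.
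\bibitem{B1946} F. A. Behrend, ``On sets of integers which contain no three terms in arithmetical progression,'' \emph{Proc. Nat. Acad. Sci. USA}, vol. 32, pp. 331--332, 1946.
\bibitem{BES} W. G. Brown, P. Erd\H{o}s, and V. T. S\'os, ``Some extremal problems on $r$-graphs,'' in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, pp. 53--63.
\bibitem{DP} M. Delcourt and L. Postle, ``Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings,'' arXiv:2204.08981, 2022.
\bibitem{EFF1985} P. Erd\H{o}s, P. Frankl, and Z. F\"uredi, ``Families of finite sets in which no set is covered by the union of $r$ others,'' \emph{Israel J. Math.}, vol. 51, pp. 79--89, 1985.
\bibitem{FLNRRS} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld, and A. Samorodnitsky, ``Monotonicity testing over general poset domains,'' in \emph{Proc. 34th ACM Symp. Theory Comput.}, 2002, pp. 474--483.
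\bibitem{FF1987} P. Frankl and Z. F\"uredi, ``Colored packing of sets,'' \emph{Ann. Discrete Math.}, vol. 34, pp. 165--178, 1987.
\bibitem{FC2010} Y. Fujiwara and C. J. Colbourn, ``A combinatorial approach to $X$-tolerant compaction circuits,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, pp. 3196--3206, 2010.
\bibitem{GJKKL} S. Glock, F. Joos, J. Kim, M. K\"uhn, and L. Lichev, ``Conflict-free hypergraph matchings,'' \emph{J. Lond. Math. Soc.}, vol. 109, e12899, 2024.
\bibitem{KWG} X. Kong, X. Wang, and G. Ge, ``New bounds and constructions for constant weighted $X$-codes,'' arXiv:1903.06434, 2019.
\bibitem{LSZa} M. Liu, C. Shangguan, and C. Zhang, ``Sharp asymptotic bounds for uniform union-free hypergraphs,'' arXiv:2605.11949, 2026.
\bibitem{LSZb} M. Liu, C. Shangguan, and C. Zhang, ``Extremal problems for cancellative and locally thin hypergraphs,'' arXiv:2609.08858, 2026.
\bibitem{MK2004} S. Mitra and K. S. Kim, ``X-compact: An efficient response compaction technique,'' \emph{IEEE Trans. Comput.-Aided Design Integr. Circuits Syst.}, vol. 23, pp. 421--432, 2004.
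\bibitem{MN} B. M\'oricz and Z. L. Nagy, ``Linear hypergraphs without triangles and wickets via finite geometry,'' arXiv:2612.50041.
\bibitem{NV2008} A. Naor and J. Verstra\"ete, ``Parity check matrices and product representations of squares,'' \emph{Combinatorica}, vol. 28, pp. 163--185, 2008.
\bibitem{R1992} A. A. Razborov, ``On the distributional complexity of disjointness,'' \emph{Theoret. Comput. Sci.}, vol. 106, pp. 385--390, 1992.
\bibitem{TF2018} Y. Tsunoda and Y. Fujiwara, ``Bounds and polynomial-time construction algorithm for X-codes of constant weight three,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018.
\bibitem{TF2019} Y. Tsunoda and Y. Fujiwara, ``On the maximum number of codewords of X-codes of constant weight three,'' arXiv:1903.09788, 2019.
\end{thebibliography}
\end{document}
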